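\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Leb}{\operatorname{Leb}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On Benford's Law for Random Walks without Moment Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, with probability one, the path of a random walk on the real line is not a Benford sequence, whatever the step distribution. This was conjectured by Berger and Hill, who proved it for steps with finite variance. For convergence in distribution the corresponding statement turns out to be false, and we find all exceptions: the walk converges to Benford's law if and only if a single step, conditioned to be large, does. The proof of necessity also shows that no L\'evy process is Benford at all times.
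\end{abstract}

\maketitle

\section{Main Results}\label{section1}

Let $X,X_1,X_2,\ldots$ be iid real random variables with $\Pp(X\neq0)>0$, and put
$$
S_n=X_1+\cdots+X_n,\qquad X_n^*=\max_{i\le n}|X_i|,\qquad G(r)=\Pp(|X|>r).
$$
Fix a base $b>1$. Write $\T=\R/\Z$ and $\Leb$ for the uniform distribution on $\T$. The significant digits of a number $x\neq0$ are encoded by
$$
\ell(x)=\log_b|x|\bmod 1\in\T,
$$
and we set $\ell(0)=0$. Following \cite{BH,BH2}, a random variable $V$ is \emph{Benford} if $\ell(V)$ has law $\Leb$. Random variables $V_n$ \emph{converge in distribution to Benford's law} if the laws of $\ell(V_n)$ converge weakly to $\Leb$. A real sequence $(x_n)$ is \emph{Benford} if $(\ell(x_n))$ is uniformly distributed. Thus the path of the walk is Benford if the empirical measures
$$
\mu_N=\frac1N\sum_{n=1}^N\delta_{\ell(S_n)}
$$
converge weakly to $\Leb$.

Products of iid random variables with a density obey Benford's law in both senses \cite[Theorem 8.19]{BH}; see \cite{BE} for exponentials of L\'evy processes. Sums behave differently. Schatte \cite{Sch1,Sch2} observed that their digit distributions fail to converge in the classical situations, and recovered Benford's law by summation methods. Berger and Hill \cite[Theorem 8.30]{BH} proved that, if $\Ee X^2<\infty$, then $(S_n)$ is almost surely not Benford and does not converge in distribution to Benford's law. They conjectured that the moment assumption is unnecessary. We settle both parts of this problem.

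The statement on paths comes from the following dichotomy, which does not involve the base. Unless it has a finite non-zero drift, every random walk is almost constant over arbitrarily long stretches of logarithmic time.

\begin{theorem}\label{th1}
Either $\Ee|X|<\infty$ and $\Ee X\neq0$, or almost surely
\begin{equation}\label{plateau}
\liminf_{m\to\infty}\ \max_{m\le n\le Lm}\Big|\frac{S_n}{S_m}-1\Big|=0\qquad\text{for every integer } L\ge2.
\end{equation}
Here the maximum is read as $\infty$ if $S_m=0$.
\end{theorem}

By the strong law of large numbers the two alternatives exclude each other.

\begin{corollary}\label{cor1}
With probability one, there is no base in which $(S_n)$ is Benford. More precisely, $(\mu_N)$ diverges in the first case of Theorem \ref{th1}, and has a Dirac measure as an accumulation point in the second case.
\end{corollary}

Our second theorem describes all walks which converge in distribution to Benford's law. We call $G$ \emph{slowly varying} if $G>0$ and $G(2r)/G(r)\to1$ as $r\to\infty$.

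\begin{theorem}\label{th2}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $S_n$ converges in distribution to Benford's law.
\item[(b)] $X_n^*$ converges in distribution to Benford's law.
\item[(c)] $X$ is unbounded, and the conditional law of $\ell(X)$ given $|X|>r$ converges weakly to $\Leb$ as $r\to\infty$.
\end{enumerate}
They imply that $G$ is slowly varying. In particular, \textup{(a)} fails whenever $\Ee|X|^p<\infty$ for some $p>0$.
\end{theorem}

So the second moment in the theorem of Berger and Hill can be replaced by any positive moment. It cannot be dropped altogether.

\begin{example}\label{ex1}
Let $|X|=e^V$, where $\Pp(V>v)=\exp(-v^\alpha)$ for $v\ge0$ and $0<\alpha<1$. The sign of $X$ is arbitrary. Given $V>v$, the variable $V$ has a decreasing density on $(v,\infty)$ which is bounded by $\alpha v^{\alpha-1}$. Integration by parts gives
$$
\big|\Ee\big(e^{i\theta V}\,\big|\,V>v\big)\big|\le\frac{2\alpha v^{\alpha-1}}{|\theta|}\xrightarrow[v\to\infty]{}0,\qquad\theta\neq0.
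$$
Hence (c) holds, and $S_n$ converges in distribution to Benford's law in every base. All logarithmic moments of $X$ are finite.
\end{example}

\begin{remark}[Dirac limits occur, and slow variation is not sufficient]
Let $X=b^V$, where $V$ is integer valued and $\Pp(V\ge j)=1/j$ for $j\ge1$. By the Borel--Cantelli lemma, $\max_{i\le2^l}V_i\ge2^{0.9l}$ for all large $l$. The probability that there are distinct $i,i'\le2^{l+1}$ with $V_i\ge2^{0.9l}$ and $|V_i-V_{i'}|\le l^2$ is $O(l^22^{-0.7l})$. Thus, almost surely,
$$
1\le S_n/X_n^*\le1+2^{l+1}b^{-l^2},\qquad 2^l\le n\le2^{l+1},
$$
for all large $l$. It follows that $\ell(S_n)\to0$ and $\mu_N\to\delta_0$ almost surely. In this example $G$ is slowly varying, but (a) fails.
\end{remark}

The main difficulty in Theorem \ref{th2} is to show that (a) forces slow variation. For finite variance it is enough to know that neither a constant nor a centred normal variable is Benford. For general steps, any infinitely divisible law may appear as a limit along a subsequence. We will therefore use all one-dimensional distributions of a limiting L\'evy process at once.

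Let $(Y_t)_{t\ge0}$ be a real L\'evy process which is not identically zero, with $\Ee e^{i\xi Y_t}=e^{-t\psi(\xi)}$. Assume that
\begin{equation}\label{ac}
\text{for all $t>0$ the law of $Y_t$ is absolutely continuous on $\R\setminus\{0\}$.}
\end{equation}
By the Riemann--Lebesgue lemma, $e^{-t\psi(\xi)}\to\Pp(Y_t=0)$ as $|\xi|\to\infty$. Therefore
\begin{equation}\label{Lambda}
\Lambda:=\lim_{|\xi|\to\infty}\Re\psi(\xi)\in(0,\infty]\quad\text{exists, and}\quad\Pp(Y_t=0)=e^{-\Lambda t},
\end{equation}
where $e^{-\infty}=0$. For $g\in C(\T)$ put
$$
u_g(t)=\Ee\big[g(\ell(Y_t));\,Y_t\neq0\big].
$$

For a compact convex set $D\subset\C$, let $\mathcal E(D)$ be the space of continuous functions $F$ on $[0,\infty)$, of at most exponential growth, whose transform
$$
\widetilde F(z)=\int_0^\infty e^{zt}F(t)\,dt
$$
extends holomorphically from some left half-plane to $\C\setminus D$. If $(a_j)$ is bounded, $s\in\R$ and $p\ge0$, then
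\begin{equation}\label{disc}
e^{-st}\sum_{j=0}^\infty a_j\frac{(pt)^j}{j!}\ \in\ \mathcal E\big(\{z:|z-s|\le p\}\big),
\end{equation}
since the transform of this function is $\sum_ja_jp^j(s-z)^{-j-1}$.

\begin{proposition}\label{rigid}
Assume \eqref{ac}, and let $D$ be a compact convex subset of $\{\Re z<\Lambda\}$. Then there is some $g\in C(\T)$ such that no $F\in\mathcal E(D)$ and $C<\infty$ satisfy
$$
|u_g(t)-F(t)|\le Ce^{-\Lambda t}\qquad\text{for all } t>0.
$$
\end{proposition}

\begin{corollary}\label{cor2}
There is no L\'evy process such that $Y_t$ is Benford for all $t>0$. There is no random walk such that $S_n$ is Benford for all sufficiently large $n$.
\end{corollary}

Indeed, such a L\'evy process would satisfy \eqref{ac} with $\Lambda=\infty$ and $u_g(t)=\int g\,d\Leb$. If $S_n$ were Benford for all $n\ge n_0$, then the compound Poisson process with rate $1$ and jumps distributed like $S_{n_0}$ would satisfy \eqref{ac} with $\Lambda=1$ and $u_g(t)=(1-e^{-t})\int g\,d\Leb$. Both contradict Proposition \ref{rigid} for $D=\{0\}$.

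\medskip

Section \ref{section2} contains the proofs of Theorem \ref{th1}, Corollary \ref{cor1} and Theorem \ref{th2}. Proposition \ref{rigid} is proved by Fourier analysis in the Appendix, independently of Section \ref{section2}.

\section{Proofs of Theorems}\label{section2}

For $r>0$ let $X^{(r)}=(X\wedge r)\vee(-r)$ and
$$
A(r)=\Ee X^{(r)},\qquad Q(r)=\frac{\Ee\big[(X^{(r)})^2\big]}{r^2},\qquad h(r)=Q(r)+\frac{|A(r)|}{r}.
$$
Up to the form of the truncation, $h$ is the function of Pruitt \cite{P}. We have $G\le Q\le h$, $h>0$, and $h(r)\to0$ as $r\to\infty$. By Lemma \ref{pruitt} below,
\begin{gather}
\tfrac12h(r)\le h(s)\le2(r/s)^3h(r),\qquad0<s\le r,\label{scale}\\
\Pp\Big(\max_{i\le n}|S_i|>r\Big)\le5nh(r).\label{maxi}
\end{gather}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix $L\ge2$ and let $\Delta_m$ be the maximum in \eqref{plateau}. By the Hewitt--Savage zero-one law, $\Delta:=\liminf_m\Delta_m$ is almost surely constant. To obtain $\Delta=0$ it is thus enough to show that $\Pp(\Delta\le4\varepsilon)>0$ for each $\varepsilon\in(0,1/2)$. Put
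$$
I=\Ee\big[1/h(|X|);\,|X|\ge1\big].
$$
We distinguish three cases, one in each step.

\medskip\noindent
\emph{Step 1.} Assume that $I=\infty$. In this case the constant stretches are produced by single large steps. Let $c=\varepsilon^3/(20L)$ and
\begin{align*}
F_m&=\big\{|X_m|\ge1,\ mh(|X_m|)\le c\big\},\\
E_m&=F_m\cap\big\{|S_{m-1}|\le\varepsilon|X_m|\big\}\cap\Big\{\max_{m\le n\le Lm}|S_n-S_m|\le\varepsilon|X_m|\Big\}.
\end{align*}
The events $F_m$ are independent, and
$$
\sum_{m\ge1}\Pp(F_m)=\Ee\big[\lfloor c/h(|X|)\rfloor;\,|X|\ge1\big]=\infty.
$$
The variables $S_{m-1}$ and $S_n-S_m$, $n\ge m$, are independent of $X_m$. Hence \eqref{maxi} and \eqref{scale} give, on $F_m$,
$$
\Pp(E_m^c\mid X_m)\le5Lm\,h(\varepsilon|X_m|)\le10L\varepsilon^{-3}c=\tfrac12.
$$
So $\sum_m\Pp(E_m)=\infty$ and, for $m\neq n$,
$$
\Pp(E_m\cap E_n)\le\Pp(F_m)\Pp(F_n)\le4\Pp(E_m)\Pp(E_n).
$$
By the Kochen--Stone lemma \cite{KS}, these two properties imply that infinitely many $E_m$ occur with probability at least $1/4$. On $E_m$ we have $|S_m|\ge(1-\varepsilon)|X_m|$, and therefore $\Delta_m\le2\varepsilon$.

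\medskip\noindent
\emph{Step 2.} Assume that $I<\infty$ and $\limsup_{r\to\infty}Q(r)/h(r)>0$. From \eqref{scale} we get
\begin{equation}\label{Gsmall}
\frac{G(r)}{h(r)}\le2\,\Ee\big[1/h(|X|);\,|X|>r\big]\xrightarrow[r\to\infty]{}0.
\end{equation}
Choose $r_k\to\infty$ such that, with $m_k=\lfloor1/h(r_k)\rfloor$,
$$
m_kQ(r_k)\to\sigma^2>0\qquad\text{and}\qquad m_kA(r_k)/r_k\to a\in\R.
$$
By \eqref{Gsmall} and \eqref{scale}, $m_kG(\eta r_k)\to0$ for every $\eta\in(0,1]$. Consequently, with probability tending to one, none of the first $Lm_k$ steps is changed by truncation at $r_k$. Moreover, the bounded variables $X_i^{(r_k)}/r_k$ satisfy Lindeberg's condition, and $m_k$ times their variance tends to $\sigma^2$.

By the functional central limit theorem, $(S_{\lfloor m_kt\rfloor}/r_k)_{t\le L}$ converges in law to $(at+\sigma B_t)_{t\le L}$, where $B$ is a Brownian motion. With positive probability, $|at+\sigma B_t-1|<\varepsilon$ for all $t\in[1,L]$. Thus
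$$
\Pp(\Delta\le4\varepsilon)\ge\limsup_{k\to\infty}\Pp(\Delta_{m_k}\le4\varepsilon)>0.
$$

\medskip\noindent
\emph{Step 3.} Finally, assume that $I<\infty$ and $Q(r)/h(r)\to0$. We show that the first alternative of the theorem holds. We have $h(r)\sim|A(r)|/r$. In particular $A(r)\neq0$ for large $r$, and
\begin{equation}\label{ratio}
\Big|\frac{A(2r)}{A(r)}-1\Big|\le\frac{rG(r)}{|A(r)|}=(1+o(1))\frac{G(r)}{h(r)}\xrightarrow[r\to\infty]{}0.
\end{equation}
Hence $h(2r)/h(r)\to1/2$, so that $1/h(2^j)$ grows geometrically. Together with \eqref{scale} this gives a constant $C$ such that $\sum_{j\ge0:\,2^j<x}1/h(2^j)\le C/h(x)$ for all $x\ge1$. Taking $x=|X|$ and integrating, we find
\begin{equation}\label{summable}
\sum_{j\ge0}\frac{G(2^j)}{h(2^j)}\le CI<\infty.
\end{equation}
By \eqref{ratio} and \eqref{summable}, $A(2^j)$ converges to a finite limit $a\neq0$. Then $h(2^j)\sim|a|2^{-j}$, and \eqref{summable} becomes $\sum_j2^jG(2^j)<\infty$. This means that $\Ee|X|<\infty$, and $\Ee X=a\neq0$ by dominated convergence.
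\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $\theta=2\pi/\log b$. If $S_n/n\to a\neq0$, then a Riemann sum approximation gives
$$
\int_\T e^{2\pi iy}\,\mu_N(dy)=\frac1N\sum_{n=1}^N|an|^{i\theta}+o(1)=\frac{|aN|^{i\theta}}{1+i\theta}+o(1),
$$
and this sequence does not converge.

Now assume \eqref{plateau}. For every $L$ there is some $m_L$ such that $|S_n/S_{m_L}-1|\le1/L$ for $m_L\le n\le Lm_L$. The measure $\mu_{Lm_L}$ gives mass at least $1-1/L$ to an arc of length $O(1/L)$. Since $\T$ is compact, a subsequence of these measures converges to a Dirac measure. In both cases the exceptional null set does not depend on $b$.
\end{proof}

The two estimates used above are essentially those of Pruitt \cite{P}. We give the short argument, since our truncation differs from his.

\begin{lemma}\label{pruitt}
The inequalities \eqref{scale} and \eqref{maxi} hold.
\end{lemma}

\begin{proof}
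For $s\le r$ we have $Q(r)\le Q(s)\le(r/s)^2Q(r)$ and $|A(r)-A(s)|\le(r-s)G(s)\le rQ(s)$. Hence
$$
\frac{|A(r)|}r\le\frac{|A(s)|}s+Q(s)\qquad\text{and}\qquad\frac{|A(s)|}s\le\frac rs\,\frac{|A(r)|}r+\Big(\frac rs\Big)^3Q(r),
$$
which gives \eqref{scale}. In \eqref{maxi} we may assume that $nh(r)\le1/2$, so that $n|A(r)|\le r/2$. By Kolmogorov's inequality, the probability in question is at most
$$
nG(r)+\Pp\bigg(\max_{j\le n}\Big|\sum_{i=1}^j\big(X_i^{(r)}-A(r)\big)\Big|>\frac r2\bigg)\le nG(r)+4nQ(r)\le5nh(r).\qedhere
$$
\end{proof}

\medskip

We now come to convergence in distribution. We will use repeatedly that weak convergence to $\Leb$ is uniform over all arcs of $\T$.

\begin{proof}[Proof of Theorem \ref{th2}]
Step 1 reduces the theorem to the claim that (a) implies slow variation. This claim is proved in Steps 2--6.

\medskip\noindent
\emph{Step 1.} Assume (c). The arc $J_r=\T\setminus\ell\big((r,\sqrt b\,r]\big)$ has length $1/2$, and
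$$
\Pp\big(|X|>r,\ \ell(X)\in J_r\big)=\Pp\big(|X|>\sqrt b\,r,\ \ell(X)\in J_r\big).
$$
The two sides are asymptotic to $G(r)/2$ and $G(\sqrt b\,r)/2$. Since $G$ is monotone, it is slowly varying.

Next we compare (b) and (c). Both fail for bounded $X$, so let $X$ be unbounded. Take $g\in C(\T)$ with $\int g\,d\Leb=0$. Put $G^{-1}(u)=\inf\{r\ge0:G(r)\le u\}$, and let $f(u)=g(\ell(G^{-1}(u)))$ for $0<u<1$ and $f(u)=0$ for $u\ge1$. Then
\begin{align*}
\Ee\big[g(\ell(X))\,\big|\,|X|>r\big]&=\int_0^1f(G(r)u)\,du,\\
\Ee g(\ell(X_n^*))&=\int_0^1n(1-u)^{n-1}f(u)\,du=\int_0^\infty e^{-u}f(u/n)\,du+o(1).
\end{align*}
The dilates of $e^{-u}$ span a dense subspace of $L^1(0,\infty)$, and so do the dilates of the indicator function of $(0,1)$. As $f$ is bounded, the two conditions
\begin{equation}\label{taub}
\lim_{v\to0}\int_0^\infty e^{-u}f(vu)\,du=0\qquad\text{and}\qquad\lim_{v\to0}\int_0^1f(vu)\,du=0
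\end{equation}
are equivalent. Both integrals change by $o(1)$ if $v$ is replaced by $(1+o(1))v$. So (b) is equivalent to \eqref{taub} for all $g$, and this implies (c). Conversely, under (c) slow variation gives $G(r-)/G(r)\to1$, hence $G(G^{-1}(v))\sim v$ as $v\to0$, and \eqref{taub} follows. Thus (b) and (c) are equivalent.

By Darling's theorem \cite{D}, see also \cite{MR}, slow variation of $G$ implies that $(|X_1|+\cdots+|X_n|)/X_n^*\to1$ in probability. Then $|S_n|/X_n^*\to1$ in probability, and (a) is equivalent to (b). It remains to derive a contradiction from the assumption that (a) holds and $G$ is not slowly varying.

\medskip\noindent
\emph{Step 2.} We construct a non-zero limiting L\'evy process. If $X$ is bounded, let $r_k=k$. Otherwise put
$$
\beta=\sup_{R>1}\ \limsup_{r\to\infty}\Big(1-\frac{G(Rr)}{G(r)}\Big)\in(0,1].
$$
Pick $\beta'\in(0,\beta)$ with $\beta'/(1-\beta')>\beta$, and then $R_0>1$ and $r_k\to\infty$ such that
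\begin{equation}\label{choice}
G(R_0r_k)\le(1-\beta')G(r_k).
\end{equation}
From now on we pass to subsequences in $k$ without changing the notation.

Let $N$ be a Poisson process with rate $1$, independent of the walk, and define
$$
Z_t^k=r_k^{-1}S_{N(t/h(r_k))}.
$$
By (a), $\Pp(S_n=0)\to0$. Since $\Leb$ is rotation invariant, (a) also implies that
\begin{equation}\label{Zben}
\text{the law of $\ell(Z_t^k)$ converges weakly to $\Leb$ for every $t>0$.}
\end{equation}
The process $Z^k$ is compound Poisson. Its L\'evy measure $\nu_k$ is the restriction of $h(r_k)^{-1}\Pp(X/r_k\in\cdot\,)$ to $\R\setminus\{0\}$. Write $T_k(c)=\nu_k\{|x|>c\}$ and $\tau(x)=(x\wedge1)\vee(-1)$. By the definition of $h$,
$$
\int\tau^2\,d\nu_k+\Big|\int\tau\,d\nu_k\Big|=1.
$$
We may therefore assume that $\tau^2\nu_k$ converges weakly on $[-\infty,\infty]$ to a measure $K$, and that $\int\tau\,d\nu_k\to a$. Then $K[-\infty,\infty]+|a|=1$. Put $q_\pm=K\{\pm\infty\}$ and $q=q_++q_-$.

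Let $\rho_k^0\to\infty$ so slowly that $\nu_k\{\pm x>(\rho_k^0)^2\}\to q_\pm$. By monotonicity,
\begin{equation}\label{gap0}
\nu_k\{\pm x>c\rho_k^0\}\to q_\pm\qquad\text{for every } c>0.
\end{equation}
Let $Y_t^k$ be the sum of the jumps of $Z^k$ up to time $t$ whose modulus is at most $\rho_k^0$. By \eqref{gap0}, the restriction of $\tau^2\nu_k$ to $[-\rho_k^0,\rho_k^0]$ converges weakly on $\R$ to the restriction of $K$. Hence $Y_t^k$ converges in law to $Y_t$, where $Y$ is the L\'evy process with exponent
$$
\psi(\xi)=-i(a-q_++q_-)\xi+\int_\R\frac{1-e^{i\xi x}+i\xi\tau(x)}{\tau(x)^2}\,K(dx).
$$
The integrand is $\xi^2/2$ at $x=0$. Denote the L\'evy measure of $Y$ by $\nu$.

If $q=0$, then $K(\R)+|a|=1$, and $Y$ is not identically zero. If $q>0$, then $X$ is unbounded, and \eqref{choice} gives
\begin{equation}\label{mass}
\nu\{1\le|x|\le R_0\}\ge\limsup_k\big(T_k(1)-T_k(R_0)\big)\ge\frac{\beta'}{1-\beta'}\liminf_kT_k(R_0)>\beta q,
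\end{equation}
because $\liminf_kT_k(R_0)\ge q$. Again $Y$ is not identically zero.

\medskip\noindent
\emph{Step 3.} The event that $Z^k$ has no jump of modulus larger than $\rho_k^0$ up to time $t$ is independent of $Y^k$, and its probability tends to $e^{-qt}$. On this event $Z_t^k=Y_t^k$. So \eqref{Zben} gives
$$
e^{-qt}u_g(t)\le\int g\,d\Leb\qquad\text{for all } g\in C(\T),\ g\ge0.
$$
Since $\ell$ maps null sets to null sets, $Y$ satisfies \eqref{ac}. Let $\Lambda$ be as in \eqref{Lambda}. By Fatou's lemma,
$$
\Lambda=\lim_{v\to\infty}\frac1v\int_0^v\Re\psi(\xi)\,d\xi\ge\liminf_{v\to\infty}\int\Big(1-\frac{\sin vx}{vx}\Big)\,\nu(dx)\ge\nu(\R\setminus\{0\}).
$$
If $q>0$, then \eqref{mass} allows us to fix $\varepsilon\in(0,1)$ with $(\beta+\varepsilon)q<\Lambda$.

\medskip\noindent
\emph{Step 4.} We divide the remaining jumps into finitely many classes which live on separate scales. Call a sequence $\rho_k\to\infty$ a \emph{gap at level} $s$ if $T_k(c\rho_k)\to s$ for every $c>0$. By \eqref{gap0}, $\rho^0$ is a gap at level $s_0=q$.

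Suppose that $\rho^{i-1}$ is a gap at level $s_{i-1}\in(q/2,q]$. Put
$$
s=(1-\varepsilon)s_{i-1}\qquad\text{and}\qquad x_k=\inf\{x>0:T_k(x)\le s\}.
$$
For large $k$ we have $x_k\ge\rho_k^{i-1}$ and $T_k(x_k)\le s<T_k(x_k/2)$. We may assume that $T_k(Rx_k)$ converges for every integer $R\ge1$. By the definition of $\beta$ these limits lie in $[(1-\beta)s,s]$. As $R\to\infty$ they decrease to a number $s_i$ in the same interval. Let $R_k\to\infty$ so slowly that $T_k(R_k^2x_k)\to s_i$. Then $\rho_k^i=R_kx_k$ is a gap at level $s_i$, and
$$
\varepsilon s_{i-1}\le s_{i-1}-s_i\le(\beta+\varepsilon)q.
$$

We stop at the first index $m$ with $s_m\le q/2$; if $q=0$, then $m=0$. Set $\rho_k^{m+1}=\infty$ and $s_{m+1}=0$. For $1\le i\le m+1$, a jump of $Z^k$ is of \emph{class} $i$ if its modulus lies in $(\rho_k^{i-1},\rho_k^i]$. The rate of these jumps converges to $p_i=s_{i-1}-s_i$, and
\begin{equation}\label{left}
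s_{i-1}-q+p_i<\Lambda,\qquad1\le i\le m+1.
\end{equation}
Indeed, the left side is at most $(\beta+\varepsilon)q$ for $i\le m$, and it equals $2s_m-q\le0$ for $i=m+1$.

\medskip\noindent
\emph{Step 5.} We show that the highest class which occurs determines $\ell(Z_t^k)$. A class with $p_i=0$ occurs with vanishing probability and will be ignored. So fix $i$ with $p_i>0$, and write $\rho_k=\rho_k^{i-1}$.

Let $W_t^k$ be the sum of the jumps up to time $t$ of modulus at most $\rho_k$. Both $Y_t^k$ and the number of jumps of modulus larger than $\rho_k^0$ are tight in $k$. For each $c\in(0,1)$, the rate of jumps with modulus in $(c\rho_k,\rho_k]$ tends to zero. Hence
\begin{equation}\label{lower}
W_t^k/\rho_k\to0\quad\text{in probability.}
\end{equation}

Let $U_1^k,U_2^k,\ldots$ be the successive jumps of class $i$. They are iid and independent of their arrival times and of all other jumps. We have to exclude that they cancel each other. Consider the event that, up to time $1$, there is exactly one jump of class $i$ and none of a higher class. Its probability tends to $p_ie^{-s_{i-1}}>0$, and on this event $Z_1^k=U_1^k+W_1^k$. Since $|U_1^k|>\rho_k$, we get from \eqref{Zben} and \eqref{lower} that
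$$
\limsup_k\ \sup_J\ \Pp\big(\ell(U_1^k)\in J\big)\le p_i^{-1}e^{s_{i-1}}\eta,\qquad\eta>0,
$$
where $J$ runs through all arcs of length at most $\eta$.

If $0<c<1$ and $|U_1^k+x|\le c\rho_k$, then $|x|/|U_1^k|\in(1-c,1+c)$. Thus $\ell(U_1^k)$ lies in an arc of length at most $\log_b\frac{1+c}{1-c}$ which is determined by $x$. Conditioning on $U_2^k,\ldots,U_j^k$, we obtain
$$
\lim_{c\to0}\ \limsup_k\ \Pp\big(|U_1^k+\cdots+U_j^k|\le c\rho_k\big)=0,\qquad j\ge1.
$$
Together with \eqref{lower} this shows that $W_t^k/(U_1^k+\cdots+U_j^k)\to0$ in probability. By a diagonal argument, we may assume that the law of $\ell(U_1^k+\cdots+U_j^k)$ converges weakly to a probability measure $\pi_{i,j}$, for all $i$ and $j$. Then, for every $t>0$, the law of $\ell(U_1^k+\cdots+U_j^k+W_t^k)$ has the same limit $\pi_{i,j}$.

\medskip\noindent
\emph{Step 6.} Let $g\in C(\T)$ and $t>0$. We split $\Ee g(\ell(Z_t^k))$ according to the highest class $i$ which occurs up to time $t$ and the number $j$ of its jumps. By \eqref{Zben} and Step 5,
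$$
\int g\,d\Leb=e^{-qt}\,\Ee g(\ell(Y_t^k))+\sum_{i=1}^{m+1}e^{-s_{i-1}t}\sum_{j=1}^\infty\frac{(p_it)^j}{j!}\int g\,d\pi_{i,j}+o(1)
$$
as $k\to\infty$. The function $g\circ\ell$ is bounded and continuous outside the origin, so that
$$
\limsup_k\big|\Ee g(\ell(Y_t^k))-u_g(t)\big|\le\|g\|_\infty\Pp(Y_t=0)=\|g\|_\infty e^{-\Lambda t}.
$$
Consequently $|u_g(t)-F_g(t)|\le\|g\|_\infty e^{-\Lambda t}$ for all $t>0$, where
$$
F_g(t)=e^{qt}\int g\,d\Leb-\sum_{i=1}^{m+1}e^{-(s_{i-1}-q)t}\sum_{j=1}^\infty\frac{(p_it)^j}{j!}\int g\,d\pi_{i,j}.
$$
Let $D$ be the convex hull of the point $-q$ and the discs $\{|z-(s_{i-1}-q)|\le p_i\}$. By \eqref{disc}, $F_g\in\mathcal E(D)$ for every $g$. By \eqref{left}, $D\subset\{\Re z<\Lambda\}$. This contradicts Proposition \ref{rigid}.
\end{proof}

\section{Appendix}

For a finite complex measure $\mu$ on $\R$ we write $\widehat\mu(\xi)=\int e^{i\xi x}\mu(dx)$, and $\|\mu\|$ for its total variation norm. Integrable functions are identified with measures. Steps 1 and 2 below are the localization arguments familiar from Wiener's Tauberian theorem, cf.\ \cite[Section 2.6]{R}.

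\begin{proof}[Proof of Proposition \ref{rigid}]
Suppose, to the contrary, that for every $g\in C(\T)$ there are such $F$ and $C$. Enlarging $D$, we may assume that it contains a disc $\{|z|\le\eta\}$ with $\eta>0$. Fix $\gamma$ with $\max_{z\in D}\Re z<\gamma<\Lambda$. The open set
$$
\Omega=\{\Re z<\gamma\}\setminus D
$$
is connected. On $(0,\infty)$ the continuous function $\Re\psi$ takes every value in $(0,\Lambda)$, so $\psi$ takes uncountably many values in $\Omega$. Hence there is some $\xi_0>0$ with
\begin{equation}\label{z0}
z_0:=\psi(\xi_0)\in\Omega\setminus\{\psi(\pm b^j):j\in\Z\}.
\end{equation}
Let $P_t$ be the law of $Y_t$. We will isolate the frequency $\xi_0$ and show that it produces a singularity near $z_0$.

\medskip\noindent
\emph{Step 1.} We begin with the high frequencies. By \eqref{ac} and \eqref{Lambda}, $P_1=e^{-\Lambda}\delta_0+f$ with $f\in L^1(\R)$. Choose $f_1\in L^1(\R)$ such that $\widehat f_1$ is supported in some interval $[-R,R]$ and $\|f-f_1\|\le e^{-\gamma}-e^{-\Lambda}$. Put
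$$
\alpha_t=(P_1-f_1)^{*\lfloor t\rfloor}*P_{t-\lfloor t\rfloor}.
$$
Then
\begin{equation}\label{high}
\|\alpha_t\|\le e^{-\gamma\lfloor t\rfloor}\qquad\text{and}\qquad\widehat\alpha_t(\xi)=e^{-t\psi(\xi)}\quad\text{for }|\xi|>R.
\end{equation}

\medskip\noindent
\emph{Step 2.} For the low frequencies, take $V\in L^1(\R)$ with $\widehat V=1$ on $[-1,1]$, and put $V_\varepsilon(x)=\varepsilon V(\varepsilon x)$. The function $w=(\delta_0-P_1)*V_\varepsilon$ satisfies
$$
\|w\|\le\int\|V-V(\cdot-\varepsilon y)\|\,P_1(dy)\xrightarrow[\varepsilon\to0]{}0.
$$
Fix $\varepsilon$ so small that $\|w\|\le1-e^{-\eta}$, and let $\omega=\sum_{n\ge1}w^{*n}/n$. On $[-\varepsilon,\varepsilon]$ we have $e^{-\widehat\omega}=1-\widehat w=e^{-\psi}$. Both $\widehat\omega$ and $\psi$ are continuous and vanish at the origin. Therefore
\begin{equation}\label{low}
\|\omega\|\le\eta\qquad\text{and}\qquad\widehat\omega(\xi)=\psi(\xi)\quad\text{for }|\xi|\le\varepsilon.
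\end{equation}

\medskip\noindent
\emph{Step 3.} Fix $M$ such that $1,\xi_0\in(1/M,M)$, and then an integer $J\ge1$ with $b^J/M>R$ and $b^{-J}M<\varepsilon$. Let $\varphi$ be any smooth, real, even function which is supported in $\{1/M\le|\xi|\le M\}$ and has integral zero. Then $\widehat\varphi$ is real and even, and $|\widehat\varphi(x)|\le C_\varphi(|x|\wedge|x|^{-1})$. It follows that
\begin{equation}\label{bounded}
\sup_{x\in\R}\sum_{j\in\Z}|\widehat\varphi(b^jx)|<\infty.
\end{equation}
The function $\Gamma(x)=\sum_{j\in\Z}\widehat\varphi(b^jx)$ vanishes at the origin, is continuous elsewhere, and satisfies $\Gamma(\pm bx)=\Gamma(x)$. So there is some $g\in C(\T)$ with $\Gamma(x)=g(\ell(x))$ for $x\neq0$. By Fubini's theorem,
$$
u_g(t)=\Ee\Gamma(Y_t)=\sum_{j\in\Z}\int e^{-t\psi(b^j\xi)}\varphi(\xi)\,d\xi=u^-(t)+u^0(t)+u^+(t),
$$
where the three terms collect the indices $j<-J$, $|j|\le J$ and $j>J$.

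Let $\Gamma^-$ and $\Gamma^+$ be the corresponding parts of the series for $\Gamma$. They are bounded, by \eqref{bounded}. From \eqref{high} and \eqref{low} we get
$$
u^+(t)=\int\Gamma^+\,d\alpha_t=O(e^{-\gamma t})\qquad\text{and}\qquad u^-(t)=\sum_{n=0}^\infty\frac{(-t)^n}{n!}\int\Gamma^-\,d\omega^{*n}.
$$
By \eqref{disc}, $u^-\in\mathcal E(D)$. Our assumption on $u_g$ now shows that $u^0$ is the sum of a function in $\mathcal E(D)$ and a function which is $O(e^{-\gamma t})$. Hence its transform $\widetilde{u^0}$ extends from a left half-plane to a holomorphic function $H$ on $\Omega$.

On the other hand, for $\Re z<0$,
\begin{equation}\label{cauchy}
\widetilde{u^0}(z)=\sum_{|j|\le J}\int\frac{\varphi(\xi)}{\psi(b^j\xi)-z}\,d\xi.
\end{equation}
The right side is holomorphic outside the compact set
$$
\Sigma_\varphi=\{\psi(b^j\xi):|j|\le J,\ \xi\in\operatorname{supp}\varphi\}\subset\{\Re z\ge0\}.
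$$
It agrees with $H$ on the half-plane $\Omega_0=\{\Re z<\min_{\zeta\in D}\Re\zeta\}$.

\medskip\noindent
\emph{Step 4.} It remains to choose $\varphi$; note that $J$ does not depend on it. The set
$$
\Sigma=\{\psi(\pm b^j\xi_0),\ \psi(\pm b^j):|j|\le J\}
$$
is finite. Take a closed disc $B\subset\Omega$ with centre $z_0$ which contains no other point of $\Sigma$. Join $\partial B$ to $\Omega_0$ by a path in $\Omega\setminus\Sigma$.

Let $\chi$ be a smooth even probability density with small support, and put
$$
\varphi(\xi)=\chi(\xi-\xi_0)+\chi(\xi+\xi_0)-\chi(\xi-1)-\chi(\xi+1).
$$
Since $\psi$ is continuous, we can make the support of $\chi$ so small that the following holds: $\varphi$ is admissible in Step 3; the set $\Sigma_\varphi$ meets neither $\partial B$ nor the path; and for $|j|\le J$, $\zeta\in\{\pm\xi_0,\pm1\}$ and $y\in\operatorname{supp}\chi$, the point $\psi(b^j(\zeta+y))$ lies in $B$ exactly if $\psi(b^j\zeta)=z_0$.

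By analytic continuation along the path and along $\partial B$, the right side of \eqref{cauchy} agrees with $H$ on $\partial B$. As $H$ is holomorphic in a neighbourhood of $B$, Cauchy's theorem gives
\begin{align*}
0=-\frac1{2\pi i}\oint_{\partial B}H(z)\,dz
&=\#\big\{(j,\zeta):|j|\le J,\ \zeta=\pm\xi_0,\ \psi(b^j\zeta)=z_0\big\}\\
&\qquad-\#\big\{(j,\zeta):|j|\le J,\ \zeta=\pm1,\ \psi(b^j\zeta)=z_0\big\}.
\end{align*}
By \eqref{z0}, the first set contains $(0,\xi_0)$ and the second set is empty. This contradiction proves the proposition.
\end{proof}

\end{document}
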